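\documentclass[]{interact}

\usepackage[numbers,sort&compress]{natbib}
\bibpunct[, ]{[}{]}{,}{n}{,}{,}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Var}{Var}
\newcommand{\av}[1]{\langle #1 \rangle}

\begin{document}

\title{Entropy and size of the two-level systems in glasses, or how little it costs to forget}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Ultrastable glasses host fewer two-level systems (TLSs) than quenched glasses do, but ancient amber shows no depletion. Lubchenko has argued that a depletion signals a lower configurational entropy, using a theory in which the TLS density scales as the square of that entropy and each TLS spans about two hundred molecular units. We replace both relations by sharp inequalities. First, under explicit conditions on the correlations in the melt, we prove that a depletion does lower the entropy, and find the least possible loss. For dilute TLSs of concentration $p$, depletion to $rp$ at fixed stability costs $k_B p\,(1-r+r\ln r)$. For a measured ultrastable film this is hundreds of times less than the quadratic law requires. No general law can therefore fix the TLS density from the configurational entropy, and the TLSs of amber do not by themselves rule out ageing. Second, for an arbitrary many-body potential, we bound the distance over which a centre with $k$ wells can tunnel. The leading coefficient is optimal for every $k$, so that resonant tunnelling is covered. In silica, a symmetric TLS at 1~K can move at most about a dozen units by a Lindemann length. Several tests are suggested.
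\end{abstract}

\section{Introduction}

Much of what is known about vanished cities comes from the things their inhabitants dropped. Coins and potsherds are easy to count, and it is tempting to read the count as a census. Yet a tidy city and a small one can leave the same record. A glass poses a similar problem. The melt from which it froze had access to a vast number of structures, a number quantified by the configurational entropy $s_c$. At cryogenic temperatures, only a sparse set of tunnelling motions remains of this freedom. These are the two-level systems, or TLSs~\cite{ZP,AHV,Phillips}. They can be counted by calorimetry, and one would like to know what the count says about $s_c$.

Lubchenko~\cite{L26} has recently given a definite answer: a glass that is depleted in TLSs has a lower configurational entropy than a conventional glass. He makes the link quantitative using the random first order transition (RFOT) theory, in which a TLS is the resonant reconfiguration of an entire cooperative region of the melt~\cite{LW01,LW07}. The number and the size of the TLSs are then both set by $s_c$.

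This article asks how much of that answer follows from statistical and quantum mechanics, without the RFOT theory. We find that the sign of the effect does follow. Its magnitude does not, since the unavoidable entropy loss is only about one $k_B$ for each TLS removed. A tight link between the two quantities could still come from a particular mechanism. We show, however, that the tunnelling of a whole cooperative region is too slow to produce the TLSs that scatter phonons near 1~K.

Section~\ref{review} reviews the arguments and data at issue. In Section~\ref{discussion} we derive the entropy bounds, Eqs.~(\ref{A})--(\ref{C}), and the size bound, Eq.~(\ref{size}), and apply them to films, model liquids and amber. Section~\ref{summary} summarizes and proposes tests. We set $k_B=1$ throughout.

\section{What the two-level systems are thought to measure: A review of recent arguments and data}
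\label{review}

The RFOT theory describes a melt as a collection of rigid units, or beads, of size $a$. It predicts~\cite{LW01,L26} the TLS density of states
\begin{equation}\label{rfot}
 n_\text{TLS}\simeq \frac{1}{T_g N^* a^3},\qquad N^*\propto s_c^{-2},
\end{equation}
where the cooperativity size is $N^*\approx200$ and $s_c\approx0.8$ per bead at the laboratory glass transition $T_g$. A tunnelling event moves about $N^*$ beads, each by about the Lindemann length $d_L\approx0.1a$. It is argued to be fast enough because the region can find a transition state in resonance with its initial and final states.

Vapour-deposited ultrastable films are indeed depleted in TLSs~\cite{PC14a,Moratalla}. For the organic glass TPD, the analysis of Festi et al.~\cite{Festi} gives $(20\pm1)\times10^{-5}$ TLSs per atom per THz in the ordinary glass and $(4\pm2)\times10^{-5}$ in the ultrastable film. By Eq.~(\ref{rfot}), a fivefold depletion calls for a loss of more than half of $s_c$, and a complete depletion calls for $s_c=0$. Amber that has matured for $10^8$ years is also very stable, but its TLSs are intact~\cite{PC14b}. Since ageing would have lowered $s_c$ by 20 to 30\%, Ref.~\cite{L26} proposes that amber was stabilized by bonding instead.

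Simulations find a depletion with increasing stability, too, but their TLSs involve only a few particles~\cite{Khomenko,Mocanu}. Very recently, Cang and Wang~\cite{Cang} found similar few-particle TLSs in a model that has no spatial geometry. Such studies leave open the objection~\cite{L26} that a search confined to one basin of the landscape would miss the large tunnelling centres.

Other treatments attribute the depletion to a gap in the spectrum of soft modes~\cite{Ji20,Ji21}, whose number follows a Boltzmann-like law~\cite{Rainone}. It is also long known that the entropy {\em held} by the TLSs is a small part of $s_c$~\cite{LW01}. This does not tell us the entropy {\em needed to avoid} them, which could be large if they were a by-product of having many structures to choose from. We are not aware of an earlier bound on the latter quantity, or of a bound on the size of a resonant tunnelling centre that is valid for every potential.

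\section{Discussion}
\label{discussion}

\subsection{Erasing the two-level systems: The least entropy cost}
\label{entropy}

An elementary example shows what to expect. Let a region have $M$ equally stable structures, of which a fraction $q$ host a TLS. Suppose a preparation protocol reduces the probability of hosting to $rq$. The entropy is largest when the structures within each of the two classes remain equally likely. It then falls short of $\ln M$ by $rq\ln r+(1-rq)\ln[(1-rq)/(1-q)]$. For small $q$ this is $q\,\phi(r)$, where
\begin{equation}
 \phi(r)=1-r+r\ln r
\end{equation}
is familiar from the statistics of ideal point defects. Note that $0\le\phi\le1$ for $0\le r\le1$. Even for $q=1/2$, removing all TLSs costs only $\ln2$, whereas $\ln M=s_cN^*\approx160$ for a cooperative region.

A real melt does not consist of independent regions, nor are its structures equally stable. Consider, then, a sample of $N$ cells, a cell being a bead or a molecule. Its minima $\alpha$, finite in number, have arbitrary free energies $G_\alpha$, which include the vibrations and are evaluated at the freezing temperature $1/\beta$. The melt occupies them with probabilities $P_\beta(\alpha)\propto e^{-\beta G_\alpha}$. We denote its mean $G$ by $G_0$.

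A {\em preparation} is any distribution $W$ over the minima. Its stability is measured by $\av{G}_W$, and its configurational entropy per cell is $s[W]=-N^{-1}\sum_\alpha W\ln W$. Thus $s_c=s[P_\beta]$. Let $\eta_x(\alpha)$ equal $1$ if a TLS is centred in cell $x$, and $0$ otherwise. Any criterion for what counts as a TLS may be used. The number of TLSs in a set $S$ of cells is $X_S=\sum_{x\in S}\eta_x$, and the total is $X$.

We make two assumptions about the melt, and none about $W$. The first limits the influence of distant TLSs. Each cell $x$ has a neighbourhood $B_x$ of at most $b$ cells, itself included, such that for every set $S$ outside $B_x$,
\begin{equation}\label{H1}
 P(\eta_x=1\,|\,X_S=0)\le p_+,\qquad
 P(\eta_x=X_{B_x}=1\,|\,X_S=0)\ge p_->0,
\end{equation}
with $bp_+\le1/e$. The mean concentration $p$ lies between $p_-$ and $p_+$. We define
\begin{equation}\label{pbar}
 \bar p=p_+e^{ebp_+},\qquad\text{so that}\qquad \bar p\le ep_+,\quad p_+(1+\bar p)^b\le\bar p .
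\end{equation}
The second assumption is that the configurational heat capacity is finite and non-zero:
\begin{equation}\label{H2}
 0<C_-\le\beta^2\Var(G)/N\le C_+ .
\end{equation}
We require (\ref{H1}) and (\ref{H2}) for all $P_{\beta'}\propto e^{-\beta'G}$ in the window $|\beta'/\beta-1|\le(2\bar p/C_-)^{1/2}$. For the substances discussed below, this is a range of about one per cent.

The following three statements then hold for every $N$ and every concentration $0\le c\le p_-$.

(A) {\em Every preparation with $\av{X}_W\le cN$ obeys}
\begin{equation}\label{A}
 s_c-s[W]\ \ge\ \beta\,\frac{G_0-\av{G}_W}{N}+p_-\,\phi(c/p_-).
\end{equation}

(B) {\em There is a preparation with $\av{X}_W=cN$ and $\av{G}_W=G_0$ for which}
\begin{equation}\label{B}
 s_c-s[W]\ \le\ \bar p\,\phi(c/\bar p)\ \le\ \bar p .
\end{equation}

(C) {\em There is a penalty $\mu\in[0,\infty]$ such that the substance with free energies $G_\alpha+\mu X(\alpha)$ has, in equilibrium at the same temperature, TLS concentration $c$ and a configurational entropy $s_c'$ that obeys}
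\begin{equation}\label{C}
 |s_c'-s_c|\ \le\ \bar p+(2C_+\bar p)^{1/2}.
\end{equation}

To derive these, we first control the distribution $P^z=Pz^X/Z$, where $0\le z\le1$, $Z=\av{z^X}$, and $P$ is any $P_{\beta'}$ in the window. Unmarked averages refer to $P$, and $0^0=1$. We claim that
\begin{equation}\label{occ}
 zp_-\le\av{\eta_x}_{P^z}\le z\bar p .
\end{equation}
Since $z^{\eta}=z+(1-z)(1-\eta)$, the quantity $z^{X_S}$ is a convex combination of the indicators of the events $X_{S'}=0$ with $S'\subseteq S$. The bounds (\ref{H1}) therefore remain valid when the condition $X_S=0$ is replaced by the weight $z^{X_S}$. Take $S$ to be the complement of $B_x$, and keep only the structures in which the TLS at $x$ is alone in $B_x$. This gives $\av{\eta_xz^X}\ge zp_-\av{z^{X_S}}\ge zp_-Z$, which is the lower bound in (\ref{occ}).

For the upper bound we use the induction that underlies the Lov\'asz local lemma~\cite{EL,SS}. Put $Z_S=\av{z^{X_S}}$. We show that $Z_S\le(1+\bar p)Z_{S\cup x}$ whenever $x\notin S$, assuming this for all smaller sets. Removing from $S$, one at a time, its at most $b-1$ cells in $B_x$ gives $Z_{S\setminus B_x}\le(1+\bar p)^{b-1}Z_S$. For empty $S$ this is trivially true. Hence, by (\ref{H1}) and (\ref{pbar}),
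\begin{equation}
 \av{\eta_xz^{X_S}}\le\av{\eta_xz^{X_{S\setminus B_x}}}\le p_+Z_{S\setminus B_x}\le\frac{\bar p}{1+\bar p}\,Z_S .
\end{equation}
It follows that $Z_{S\cup x}=Z_S-(1-z)\av{\eta_xz^{X_S}}\ge Z_S/(1+\bar p)$, which closes the induction. In particular, $Z>0$ even at $z=0$. If $S$ consists of all cells but $x$, then $\av{\eta_x}_{P^z}=z\av{\eta_xz^{X_S}}/Z_{S\cup x}\le z\bar p$, as claimed.

As in Janson's treatment of lower tails~\cite{Janson}, we now integrate $d\ln Z/dz=\av{X}_{P^z}/z$ from $z$ to $1$:
\begin{equation}\label{Z}
 p_-(1-z)\le-N^{-1}\ln Z\le\bar p\,(1-z).
\end{equation}
We also need two identities for the relative entropy $K(W|P)=\sum W\ln(W/P)\ge0$. Both follow on inserting the Boltzmann form of $P$:
\begin{align}
 N(s_c-s[W])&=\beta\,(G_0-\av{G}_W)+K(W|P_\beta),\label{id1}\\
 K(W|P_{\beta'})&=K(W|P_\beta)+J(\beta')+(\beta'-\beta)(\av{G}_W-G_0).\label{id2}
\end{align}
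Here $J(\beta')=K(P_\beta|P_{\beta'})$. This function and its slope vanish at $\beta'=\beta$, and its second derivative is the variance of $G$ under $P_{\beta'}$. By (\ref{H2}), $J$ lies between the two values $NC_\mp(\beta'/\beta-1)^2/2$.

To obtain (A), write $K(W|P_\beta)=K(W|P^z_\beta)+\av{X}_W\ln z-\ln Z$. By (\ref{Z}), this is at least $N[c\ln z+p_-(1-z)]$. Choose $z=c/p_-$, or let $z\to0$ if $c=0$, and substitute into (\ref{id1}).

To obtain (B), note that $\av{X}_{P^z}$ increases strictly with $z$, from $0$ to at least $Np_-$. For each $\beta'$ there is thus a unique $z$ at which it equals $cN$. The corresponding distribution $W_{\beta'}=P^z_{\beta'}$ depends continuously on $\beta'$, and
\begin{equation}\label{KW}
 K(W_{\beta'}|P_{\beta'})=Nc\ln z-\ln Z\le N\max_{z}\,[c\ln z+\bar p(1-z)]=N\bar p\,\phi(c/\bar p).
\end{equation}
At both ends of the window, $J\ge N\bar p$. There, Eqs.~(\ref{id2}) and (\ref{KW}) give $(\beta'-\beta)(\av{G}_{W_{\beta'}}-G_0)\le0$. Consequently $\av{G}_{W_{\beta'}}=G_0$ at some $\beta'$ in the window. At that point Eq.~(\ref{id2}) yields $K(W_{\beta'}|P_\beta)\le K(W_{\beta'}|P_{\beta'})$, and (B) follows from (\ref{id1}) and (\ref{KW}).

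To obtain (C), take $W=W_\beta$, which is the equilibrium distribution for $\mu=-\beta^{-1}\ln z$. Use (\ref{id2}) with $\beta'=\beta(1\pm\epsilon)$ and $\epsilon=(2\bar p/C_+)^{1/2}$. Its left side is non-negative, while $K(W|P_\beta)$ and $J$ are each at most $N\bar p$. Hence $\epsilon\beta\,|\av{G}_W-G_0|\le2N\bar p$, and (\ref{id1}) gives (C). This completes the derivation.

The bounds (A) and (B) meet in the dilute limit, by which we mean $bp_+\to0$ and $p_+/p_-\to1$. Among all preparations that are at least as stable as the quenched glass and retain a fraction $r<1$ of its TLSs, the least entropy loss is then
\begin{equation}\label{law}
 \Delta s_\text{min}=p\,(1-r+r\ln r)\,[1+o(1)].
\end{equation}
Some condition like (\ref{H1}) is indispensable. TLSs tied to a fixed number of impurities, for instance, could not be removed at any cost.

\subsection{Ultrastable films and their entropy deficit}

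Statement (A) proves the qualitative thesis of Ref.~\cite{L26}, under our assumptions. A depleted glass that is no less stable than the quenched one has a strictly lower configurational entropy. The statement also splits the loss into a part due to stability and a part due to depletion, and the second part is minute.

Take a cell to be one TPD molecule, of 72 atoms, and count the TLSs below $0.1$~THz, or about 5~K. The data quoted in Section~\ref{review} give $p\approx1.4\times10^{-3}$ and $r\approx0.2$. Eq.~(\ref{law}) yields $\Delta s_\text{min}\approx7\times10^{-4}$ per molecule. Eq.~(\ref{rfot}) requires instead $0.8\,(1-\sqrt{0.2})\approx0.44$ per bead. This is over 600 times more, even if the whole molecule is counted as one bead.

The disparity does not depend on being deep in the dilute limit. With $p_+\approx p$, the condition $bp_+\le1/e$ permits neighbourhoods of about 250 molecules. Even at that extreme, (B) removes {\em all} these TLSs for at most $4\times10^{-3}$ per molecule. A glass without TLSs thus need not be anywhere near the ideal glass.

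Actual films may well have a much lower $s_c$ than quenched glasses, and we do not claim that vapour deposition attains the optimum (B). The evidence for a large deficit must, however, come from elsewhere, such as the stability term in (\ref{A}). Ref.~\cite{L26} infers from the strong depletion that the film has less configurational entropy than an equally stable melt. Applying (A) and (B) to that melt shows that the depletion guarantees a difference only of order $p$.

One might object that the preparation in (B) is contrived, and that Eq.~(\ref{rfot}) is meant for equilibrated melts. Statement (C) addresses this. It produces equilibrated melts that have the same temperature and nearly the same $s_c$, but any TLS concentration from $p_-$ down to zero. No formula in $s_c$, $T_g$ and $a$ can be accurate for all of them, unless it falls from its full value to zero within the narrow range (\ref{C}). If Eq.~(\ref{rfot}) holds, it must hold because of the mechanism from which it was obtained. We turn to that mechanism next.

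\subsection{A sum rule as a way to limit cooperativity, even when tunnelling is resonant}
\label{coop}

Let the nuclei have the Hamiltonian $H=\sum_i\mathbf p_i^2/2m_i+V(\mathbf r_1,\mathbf r_2,\dots)$. The potential is arbitrary, and may include walls that confine the sample to its metastable set of structures. The exact eigenstates $|n\rangle$ have energies $E_n$ and thermal weights $w_n$. Suppose a TLS displaces atom $i$ by $\mathbf d_i$, and define
\begin{equation}
 D^2=\sum_im_i\mathbf d_i^2,\qquad Q=D^{-1}\sum_im_i\,\mathbf d_i\cdot\mathbf r_i .
\end{equation}
The sums may be restricted to the core of the TLS. The two structures differ in $Q$ by $D$, and $\sum_i|\nabla_iQ|^2/m_i=1$.

For a real function $f$, measure the strength of the transitions that $f(Q)$ drives at energies of at least $E>0$ by
\begin{equation}
 [f]_E^2=\sum_{E_n-E_m\ge E}(w_m-w_n)\,|\langle n|f(Q)|m\rangle|^2 .
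\end{equation}
All functions below have bounded slope, and $\av{Q^2}$ is taken to be finite. The quantity $[f]_E$ obeys the triangle inequality and is unchanged when a constant is added to $f$. It also obeys
\begin{equation}\label{two}
 [f]_E^2\le\av{f^2},\qquad [f]_E^2\le\frac{\hbar^2}{2E}\av{f'^2},
\end{equation}
where the brackets now denote thermal averages. The first bound follows from $w_m-w_n\le w_m$ and completeness. The second is a consequence of the Thomas-Reiche-Kuhn sum rule~\cite{TRK}. Indeed, averaging $[f,[H,f]]=\hbar^2f'^2$ gives $\sum_{E_n>E_m}(w_m-w_n)(E_n-E_m)|\langle n|f|m\rangle|^2=\hbar^2\av{f'^2}/2$, in which every term is non-negative.

A TLS with splitting $E$ and tunnelling amplitude $\Delta_0$ has the transition matrix element $D\Delta_0/2E$ for $Q$. Hence
\begin{equation}\label{line}
 [Q]_E^2\ge\left(\frac{D\Delta_0}{2E}\right)^2\tanh\frac{E}{2T}.
\end{equation}
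This is our only use of the two-level description. For a broadened line, the threshold on the left is the lower edge of the line. The sum rule alone now gives
\begin{equation}\label{trk}
 \frac{\Delta_0^2}{E}\tanh\frac{E}{2T}\le E_*\equiv\frac{2\hbar^2}{D^2}.
\end{equation}
This restricts the size of high-energy TLSs, but is weak at low energies, as is well known for double wells~\cite{Pantsialei}. To do better we must use the fact that the centre has few wells.

We say that the centre has {\em $k$ wells of stiffness $\Omega$} if there are points $x_1\le\dots\le x_k$ such that
\begin{equation}\label{wells}
 \frac{\hbar^2}{2}\av{g'^2}\ge\Omega\av{g^2}\qquad\text{whenever}\quad g(x_1)=\dots=g(x_k)=0 .
\end{equation}
At $T=0$, the ratio $\hbar^2\av{g'^2}/2\av{g^2}$ is the excitation energy of the Feynman trial state $g(Q)|0\rangle$~\cite{Feynman}. The condition thus says that placing a node in every well costs at least $\Omega$. An ordinary double well has $k=2$, and each resonant intermediate state adds one to $k$. We will prove that, at any temperature and for any $E$,
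\begin{equation}\label{size}
 [Q]_E\ \le\ \frac{\hbar}{\sqrt{2\Omega}}\left[1+(k-1)\arsinh\left(2\sqrt{\Omega/E}\right)\right],
\end{equation}
and that the coefficient $k-1$ cannot be reduced.

Let us first check that (\ref{wells}) hides no assumption about barriers or paths. At $T=0$, {\em it holds whenever $H$ has at most $k$ levels below $E_0+\Omega$.} Call a closed, bounded interval soft if it contains the support of a function that violates the inequality in (\ref{wells}). There cannot be $k+1$ disjoint soft intervals. Their trial states would be orthogonal and uncoupled by $H$, and the variational principle would give $k+1$ levels below $E_0+\Omega$.

Set $x_0=-\infty$. For as long as $(x_{j-1},\infty)$ contains soft intervals, let $x_j$ be the infimum of their right ends. If this reached step $k+1$, we could choose a soft interval in $(x_k,\infty)$, then one in $(x_{k-1},\infty)$ entirely to its left, and so on, obtaining $k+1$ disjoint ones. The process therefore yields at most $k$ points, all finite, and every soft interval contains one of them. Given a function $g$ that vanishes at these points, replace it by $\operatorname{sgn}(g)\max(|g|-\epsilon,0)$, slowly cut off at infinity. The result is a sum of pieces whose supports avoid the points, so each piece obeys the inequality. Removing the cut-off and letting $\epsilon\to0$ proves (\ref{wells}).

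The argument used only the variational levels built from states $g(Q)|0\rangle$. The gapless phonons of a bulk solid are therefore no obstacle. For example, suppose the distribution of $Q$ is a sum of $k$ Gaussian peaks of variance $\sigma^2$. Each peak obeys $\av{g^2}\le\sigma^2\av{g'^2}$ if $g$ vanishes at its centre, so that $\Omega=\hbar^2/2\sigma^2$. For zero-point vibrations, this is the harmonic mean of the phonon energies that make up $Q$.

We now derive (\ref{size}). Measure $Q$ in units of $\hbar/\sqrt{2\Omega}$. Then (\ref{wells}) reads $\av{g'^2}\ge\av{g^2}$, and the second bound in (\ref{two}) reads $[f]_E^2\le(\Omega/E)\av{f'^2}$. Consider the interval $I$ between two adjacent points $x_j$. Let $2L$ be its length, $y$ the coordinate measured from its midpoint, and $\rho_I$ the probability that $Q$ lies in it. The function
\begin{equation}
 g(y)=\sech y-\lambda\cosh y,\qquad\lambda=\sech^2L,
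\end{equation}
vanishes at $y=\pm L$, and we extend it by zero. Differentiation gives
\begin{equation}
 \sech^4y+g'^2-g^2=2\lambda(1+\tanh^2y)-\lambda^2\le4\lambda .
\end{equation}
Average this over $I$ and use $\av{g'^2}\ge\av{g^2}$:
\begin{equation}\label{slab}
 \av{1_I\sech^4y}\le4\rho_I\sech^2L .
\end{equation}
Thus the middle of a long interval is exponentially unlikely, however many paths cross it.

Let $u_I$ be the ramp that equals $y$ on $I$ and $\pm L$ on either side. Define $L_*$ by $\sinh L_*=2\sqrt{\Omega/E}$, and call $I$ long if $L>L_*$ and short otherwise. For a long interval, let $f_I$ be the step that equals $L\tanh y/\tanh L$ on $I$ and $\pm L$ on either side. Between $x_1$ and $x_k$, the sum of all the ramps equals $Q-Q_c$, where $Q_c=(x_1+x_k)/2$. We write
\begin{equation}\label{split}
 Q-Q_c=\sum_{\text{short}}u_I+F+R,\qquad F=\sum_{\text{long}}f_I,
\end{equation}
which defines the remainder $R$, and bound the three terms in turn.

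For a short interval, $|u_I|\le L_*$, and so $[u_I]_E\le L_*$. For the steps we use (\ref{slab}) and the fact that $L/\sinh L$ decreases:
\begin{equation}
 [F]_E^2\le\frac{\Omega}{E}\sum_{\text{long}}\frac{4L^2}{\sinh^2L}\,\rho_I\le\frac{\Omega}{E}\,\frac{4L_*^2}{\sinh^2L_*}=L_*^2 .
\end{equation}
There are $k-1$ intervals, and $F=0$ if none is long. The first two terms in (\ref{split}) therefore contribute at most $(k-1)L_*$.

Finally, let $h(Q)$ be the distance from $Q$ to the nearest $x_j$. Outside $[x_1,x_k]$ we have $|R|=h$. On short intervals $R=0$. On long ones, $|y|\le|f_I|\le L$ by the concavity of $\tanh$, so that $|R|\le L-|y|=h$. Since $h$ vanishes at every $x_j$ and $|h'|=1$, condition (\ref{wells}) gives $[R]_E^2\le\av{h^2}\le1$. Adding the contributions gives $[Q]_E\le1+(k-1)L_*$, which is (\ref{size}).

For $k=1$, a harmonic oscillator at $T=0$ attains equality. For $k\ge2$, consider the one-dimensional function $\psi=\sum_{j=1}^ka_je^{-|Q-j\ell|}$, with fixed $a_j>0$, $\sum a_j^2=1$, and $\ell\to\infty$. It is the ground state, with energy $-\Omega$, of
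\begin{equation}
 H=-\Omega\Big[\frac{d^2}{dQ^2}+\sum_j\frac{2a_j}{\psi(j\ell)}\,\delta(Q-j\ell)\Big].
\end{equation}
A state with a node at each well has non-negative energy, so (\ref{wells}) holds. Between the end wells, $\psi^2\ge e^{-\ell}\min a_j^2$. By the Cauchy-Schwarz inequality, the squared range of any $f$ there is $O(\ell e^\ell)\av{f'^2}$. Its variation beyond the end wells is controlled by (\ref{wells}). Hence $\Var f=O(\ell e^\ell)\av{f'^2}$, and all excitations lie above $E=\text{const}\cdot\Omega e^{-\ell}/\ell$.

For this $E$, the right side of (\ref{size}) is $(k-1)\ell/2+O(\ln\ell)$. The left side, at $T=0$, is the standard deviation of $Q$. Divided by $\ell$, it tends to the standard deviation of $j$ under the weights $a_j^2$. The latter approaches $(k-1)/2$ when the two end wells share nearly all the weight equally. The coefficient is therefore optimal.

Eq.~(\ref{size}) is related to Agmon's decay estimates~\cite{Agmon}, to bounds on eigenvalues in terms of well-separated sets~\cite{CGY,GH}, and to the small gaps of ground states that are macroscopic superpositions~\cite{DR}. The use of disjointly supported trial states is standard in that literature. The present inequality differs in bounding a line strength from the number of wells alone, with the optimal coefficient and without any knowledge of where the wells are or how they are populated.

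To compare with the RFOT theory, define $N_t=D^2/md_L^2$, the equivalent number of beads of mass $m$ that move by $d_L$. For silica, Ref.~\cite{LW01} takes $a=3.5$~\AA, which corresponds to $m\approx60$~amu and $d_L=0.35$~\AA. Then $2\hbar^2/md_L^2=13.2$~K. Table~\ref{tab} lists the resulting bounds. For the stiffness we use the illustrative value $\Omega=30$~K, which is below the Boson peak of silica.

\begin{table}[h]
\centering
\caption{Upper bounds on $N_t$, rounded, for a symmetric TLS in silica ($\Delta_0=E$, $T\ll E$). The last two columns assume $\Omega=30$~K.}
\label{tab}
\begin{tabular}{cccc}
\hline
$E$ & Eq.~(\ref{trk}), any $k$ & Eq.~(\ref{size}), $k=2$ & Eq.~(\ref{size}), $k=3$\\
\hline
4 K & 3.3 & 5.1 & 15\\
1 K & 13 & 7.4 & 23\\
30 mK & 440 & 15 & 50\\
1 mK & 13\,200 & 25 & 87\\
\hline
\end{tabular}
\end{table}

A centre with $N_t=200$ has $E_*=66$~mK, whatever its potential. A TLS contributes to resonant phonon scattering with the weight $(\Delta_0/E)^2\tanh(E/2T)$, which by (\ref{trk}) is at most $E_*/E$. The mean free path obtained in Ref.~\cite{LW01} presumes that $\Delta_0/E$ is of order one. For the 4~K phonons that carry heat at $T\approx1$~K, the weight is in fact at most $1/60$. Moreover, at a fixed density of states and coupling, the factor $E_*/E$ caps the scattering rate at a frequency-independent value. The observed rate keeps growing roughly in proportion to frequency through this range~\cite{ZP,FA}.

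Below $E_*$, the bound (\ref{size}) takes over. With $\Omega=30$~K, a symmetric two-well centre of 200 beads must have $\Delta_0\lesssim10^{-15}$~K. To reach even 30~mK it would need $k\ge6$, that is, at least four intermediate wells in resonance.

These bounds limit the total squared displacement, and not the volume over which it is spread. A region of 200 beads can tunnel at 1~K only if its root-mean-square displacement is below $0.026a$, about a quarter of the Lindemann length. If the displacements taper linearly from $d_L$ at the centre of a sphere to zero at its edge, $D^2$ drops tenfold and $E_*$ rises to $0.66$~K, which is still well short of 4~K. The mobile polarons cited in Ref.~\cite{L26} as a precedent do not conflict with (\ref{size}), since a polaron that ranges over a hundred sites has about a hundred low-lying levels.

The discrepancy described in Section~\ref{review} is thus decided in favour of small centres, as far as resonant scattering near 1~K is concerned. Simulations may well overlook rearrangements on the scale of $N^*$, but such rearrangements cannot be the scatterers.

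\subsection{Aged, after all?}

The case against ageing in amber rests on Eq.~(\ref{rfot}), according to which a lower $s_c$ would have meant fewer TLSs. This inference is not general either. Take a melt that obeys our assumptions both at $T_g$ and at a lower fictive temperature $T_f$. Choose a concentration $c>0$ that does not exceed $p_-$ at either temperature. Statement (C) supplies two finite penalties, $\mu(T_g)$ and $\mu(T_f)$, that each produce this concentration. Both can be written as $\mu=h_0-Ts_0$, with a single enthalpy $h_0$ and a single vibrational entropy $s_0$ per TLS.

The substance so defined has exactly the same TLS concentration before and after ageing to equilibrium at $T_f$. For representative values $\bar p=10^{-4}$ and $C_+=3$ per bead, its configurational entropy is within $0.025$ of the original one at both temperatures. The drop upon ageing estimated in Ref.~\cite{L26} is $0.16$ to $0.24$ per bead, and most of it survives. An unchanged TLS count is therefore compatible with substantial ageing.

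This does not show that amber did age. Eq.~(\ref{id1}), which needs neither (\ref{H1}) nor (\ref{H2}), offers a way to find out. Suppose rejuvenation leaves the covalent network intact, so that the matured and rejuvenated samples draw on the same minima. Let $\Delta h<0$ and $\Delta s_\text{vib}$ be the enthalpy and vibrational entropy of the matured sample relative to the rejuvenated one, both at $T_g$. Since $K\ge0$,
\begin{equation}\label{amber}
 \Delta s_c\le\Delta h/T_g-\Delta s_\text{vib}.
\end{equation}
The bonding scenario, in which $\Delta s_c\approx0$, thus requires the vibrational entropy of matured amber to be lower by at least $|\Delta h|/T_g$.

\section{Summary and outlook}
\label{summary}

The two-level systems are a sensitive record of how a glass was made, but a poor measure of its configurational entropy. Provided that distant TLSs influence each other only as much as Eq.~(\ref{H1}) allows, depleting them at fixed stability must lower $s_c$. The necessary loss is given by Eq.~(\ref{law}) in the dilute limit, and amounts to one $k_B$ per TLS when all are removed. Neither the depletion in ultrastable films nor its absence in amber determines how much entropy these solids have lost.

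The size of a TLS is limited by quantum mechanics alone. Eq.~(\ref{trk}) holds for any potential, and Eq.~(\ref{size}) gives the most that resonances can achieve: each additional well extends the tunnelling distance by one logarithmic term. For silica, these bounds exclude Lindemann-sized motions of whole cooperative regions as the source of resonant scattering near 1~K. They say nothing against the RFOT account of activated transport in the melt. Nor do they exclude a correlation between $n_\text{TLS}$ and $s_c$ within a given family of glasses, which would now need another explanation.

Several tests suggest themselves. Condition (\ref{H1}) is an assumption about real melts, and it could be examined in simulations by measuring how the chance of finding a TLS changes when a distant region has none. The same simulations could measure the distribution of $Q$, and hence $\Omega$, which would replace the illustrative value in Table~\ref{tab}. On the experimental side, any population of large centres would contribute a resonant absorption whose ratio to frequency dies out above $E_*$, or about 1~GHz for 200 beads of silica. Finally, the heat capacities of matured and rejuvenated amber, measured from cryogenic temperatures up to the onset of relaxation, would give $\Delta s_\text{vib}$. If it falls short of the deficit required by Eq.~(\ref{amber}), then amber has lost configurational entropy while keeping all of its two-level systems.

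\begin{thebibliography}{99}

\bibitem{ZP} R.C. Zeller and R.O. Pohl, Phys. Rev. B 4 (1971), p. 2029.

\bibitem{AHV} P.W. Anderson, B.I. Halperin, and C.M. Varma, Philos. Mag. 25 (1972), p. 1.

\bibitem{Phillips} W.A. Phillips, J. Low Temp. Phys. 7 (1972), p. 351.

\bibitem{L26} V. Lubchenko, {\em The two-level systems in cryogenic solids, or how to avoid stressful memories}, arXiv:2604.21109 (2026).

\bibitem{LW01} V. Lubchenko and P.G. Wolynes, Phys. Rev. Lett. 87 (2001), p. 195901.

\bibitem{LW07} V. Lubchenko and P.G. Wolynes, Adv. Chem. Phys. 136 (2007), p. 95.

\bibitem{PC14a} T. P\'erez-Casta\~neda, C. Rodr\'iguez-Tinoco, J. Rodr\'iguez-Viejo, and M.A. Ramos, Proc. Natl. Acad. Sci. USA 111 (2014), p. 11275.

\bibitem{Moratalla} M. Moratalla et al., Commun. Phys. 6 (2023), p. 274.

\bibitem{Festi} I. Festi et al., {\em Effect of glass stability on the low frequency vibrations of vapor deposited glasses}, arXiv:2602.22071 (2026), Table I.

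\bibitem{PC14b} T. P\'erez-Casta\~neda, R.J. Jim\'enez-Riob\'oo, and M.A. Ramos, Phys. Rev. Lett. 112 (2014), p. 165901.

\bibitem{Khomenko} D. Khomenko, C. Scalliet, L. Berthier, D.R. Reichman, and F. Zamponi, Phys. Rev. Lett. 124 (2020), p. 225901.

\bibitem{Mocanu} F.C. Mocanu et al., J. Chem. Phys. 158 (2023), p. 014501.

\bibitem{Cang} H. Cang and Y. Wang, {\em Tunnelling two-level systems in glasses arise locally without spatial geometry}, arXiv:2612.13895 (2026).

\bibitem{Ji20} W. Ji, T.W.J. de Geus, M. Popovi\'c, E. Agoritsas, and M. Wyart, Phys. Rev. E 102 (2020), p. 062110.

\bibitem{Ji21} W. Ji, {\em Toward understanding the depletion of two-level systems in ultrastable glasses}, arXiv:2112.10105 (2021).

\bibitem{Rainone} C. Rainone, E. Bouchbinder, and E. Lerner, Proc. Natl. Acad. Sci. USA 117 (2020), p. 5228.

\bibitem{EL} P. Erd\H{o}s and L. Lov\'asz, in {\em Infinite and Finite Sets}, Vol. II, North-Holland, Amsterdam, 1975, p. 609.

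\bibitem{SS} A.D. Scott and A.D. Sokal, J. Stat. Phys. 118 (2005), p. 1151.

\bibitem{Janson} S. Janson, Random Struct. Algorithms 1 (1990), p. 221.

\bibitem{TRK} W. Kuhn, Z. Phys. 33 (1925), p. 408; F. Reiche and W. Thomas, Z. Phys. 34 (1925), p. 510.

\bibitem{Pantsialei} A. Pantsialei, {\em Harmonic rigidity at fixed spectral gap in one dimension}, arXiv:2512.24790.

\bibitem{Feynman} R.P. Feynman, Phys. Rev. 94 (1954), p. 262.

\bibitem{Agmon} S. Agmon, {\em Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press, 1982.

\bibitem{CGY} F.R.K. Chung, A. Grigor'yan, and S.-T. Yau, Adv. Math. 117 (1996), p. 165.

\bibitem{GH} N. Gozlan and R. Herry, {\em Multiple sets exponential concentration and higher order eigenvalues}, arXiv:1804.06133 (2018).

\bibitem{DR} B. Daki\'c and M. Radonji\'c, Phys. Rev. Lett. 119 (2017), p. 090401.

\bibitem{FA} J.J. Freeman and A.C. Anderson, Phys. Rev. B 34 (1986), p. 5684.

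\end{thebibliography}

\end{document}
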